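# The next-to-minimal weight of every projective Reed–Muller code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the next-to-minimal weight of the projective Reed–Muller codes over every finite field, in every dimension and degree. This settles the cases left open by Carvalho and Neumann. In one infinite family of these cases the answer is smaller than the corresponding affine weight. We also prove a structure theorem for words of small weight. For $q\ge3$ we classify the next-to-minimal words that do not come from affine codes.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $V=\mathbb F_q^{n+1}$, and put $[j]=(q^j-1)/(q-1)$. Let $C_d(V)$ be the space of functions on $V$ given by forms of degree $d$. The *support* of $f\in C_d(V)$ is the set of points of $\mathbb P(V)$ where $f\neq0$, and $\operatorname{wt}f$ is its size. This is the code $\mathrm{PRM}(n,d)$.

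For $d=1$ there is only one nonzero weight, and for $d>n(q-1)$ the code is the full space. So we assume $2\le d\le n(q-1)+1$ and write
$$d-1=k(q-1)+\ell,\qquad 1\le \ell\le q-1,\qquad s=q-\ell,\qquad m=n-k\ge1 .$$
The minimum weight is $sq^{m-1}$ [Se, So]. Let $W_2$ be the next-to-minimal weight.

Call a word *affine* if it vanishes on a hyperplane. Dehomogenization identifies the words vanishing on a given hyperplane with the words of the affine code $\mathrm{RM}(n,d-1)$, and it preserves weights. Hence $W_2$ is at most the next-to-minimal weight of $\mathrm{RM}(n,d-1)$, which is known (see (F4) below).

### Previous results

Carvalho and Neumann determined $W_2$ for $q=2$ in [CN1]. In [CN2] they determined it for $q=3$, and for $q\ge4$ except in two families:

* $m\ge2$ and $(q+1)/2<\ell\le q-1$, which is about half of all degrees;
* $m=2$, $\ell=1$ and $n\ge3$.

Datta [D] settled the plane case $n=2$, $d\le q$. For $n\ge 3$ and $(q+3)/2<d\le q$ he obtained a bound, and he left the general problem open. Leducq [L] described the next-to-minimal words of the affine codes.

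### New results

**Theorem A.** For all $q,n,d$ as above, $W_2$ is given by the following table.

| Case | Conditions | $W_2$ |
|---|---|---|
| 1 | $m=1$ | $s+1$ |
| 2 | $m\ge3,\ \ell=1$ | $(q^2-1)q^{m-2}$ |
| 3 | $m\ge2,\ \ell=q-2,\ k\ge1,\ q\ne4$ | $2(q+1)q^{m-2}$ |
| 4 | $m=2,\ \ell=1$, not in case 3 | $q^2$ |
| 5 | $m\ge2,\ \ell\ge2$, not in case 3 | $(s+1)(q-1)q^{m-2}$ |

Cases 2 and 3 overlap for $q=3$, and agree there. The new content of the theorem is the two open families above. In case 3 with $q\ge7$ the value is strictly below the affine one. For example, over $\mathbb F_7$ the code $\mathrm{PRM}(3,12)$ has $W_2=16$, while the next-to-minimal weight of $\mathrm{RM}(3,11)$ is $18$.

The words responsible for case 3 are the following. Let $\ell=q-2$, so that $d=(k+1)(q-1)$. The indicator function $1_U$ of an $m$-dimensional subspace $U\subset V$ has the form $\prod_{i=1}^{k+1}(1-L_i^{q-1})$ with $L_i$ linear. For two such subspaces the constant terms cancel, so $1_U-1_W\in C_d(V)$ by (R) below. Moreover,
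$$\operatorname{wt}(1_U-1_W)=2\big([m]-[\dim (U\cap W)]\big).\tag{1}$$

Throughout, "power of $p$" includes $1$.

**Theorem B.** Suppose that $m\ge2$ and that $\ell$ is not a power of $p$. Let $f\in C_d(V)$ satisfy
$$\operatorname{wt}f\le (s+1)q^{m-1}-2q^{m-2}.$$
Then either $f$ is affine, or $\ell=q-2$, $k\ge1$ and $f=c(1_U-1_W)$ with $c\in\mathbb F_q^*$ and $\dim U=\dim W=m$.

Some condition on $\ell$ is necessary: the Hermitian surface, with $\ell=\sqrt q$, gives a non-affine word in this range of weights.

**Theorem C.** Let $q\ge3$ and $\delta=\prod_{i=m+1}^n(1-X_i^{q-1})$. Up to scalars and linear changes of coordinates, the non-affine words of weight $W_2$ are exactly the following:

* $\delta\cdot(X_0X_1+X_2X_3)$, in case 2;
* $1_U-1_W$ with $\dim U=\dim W=m$ and $\dim(U\cap W)=m-2$, in case 3;
* $\delta\cdot(X_0X_1+X_2^2)$, in case 4.

A form of degree at most $q$ that vanishes on the rational points of a hyperplane is divisible by its equation. So taking $k=0$ in Theorems A and B gives the following.

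**Corollary.** Let $n\ge2$ and $3\le d\le q$.

1. The second largest number of $\mathbb F_q$-points on a hypersurface of degree $d$ in $\mathbb P^n$ over $\mathbb F_q$ is $dq^{n-1}+[n-1]-(d-2)q^{n-2}$.
2. If $d-1$ is not a power of $p$, such a hypersurface with no $\mathbb F_q$-linear component has fewer than $(d-1)q^{n-1}+3q^{n-2}+[n-2]$ rational points.

In part 2, the bound of Homma and Kim [HK2] has $dq^{n-2}$ in place of $3q^{n-2}$. Datta's refinement for $n\ge3$ [D] has $dq^{n-2}-(d-2)q^{n-3}$. Part 2 improves both when $n\ge3$ and $d\ge4$.

### Method and related work

We slice a word along a largest subspace on which it vanishes, as in [CN1]. The top-degree part of a slice depends linearly on the slice. A leading-monomial estimate then shows that a few slices of minimum weight force the word to be a cone.

Slicing arguments for affine codes go back to Erickson [E], and the use of leading monomials for second weights goes back to Geil [G]. The use of matroid partition in Section 4 is a known device in interpolation problems.

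Adriaensen and Denaux [AD] proved that words of small weight in the $p$-ary code spanned by the subspaces of a given dimension are combinations of at most two subspaces. For prime $q$, the case $\ell=q-2$ of our results overlaps with their theorem. We do not use it.

## 2. Tools

We identify a function on $\mathbb F_q^N$ with its reduced polynomial, in which all exponents are less than $q$. We write $|g|$ for the number of vectors where $g\ne0$.

Reduction preserves degrees modulo $q-1$. Also, a nonconstant monomial can be multiplied by the $(q-1)$-th power of one of its variables without changing the function. This gives:

**(R)** A function lies in $C_d(V)$ if and only if every monomial of its reduced polynomial has a degree that is positive, at most $d$, and congruent to $d$ modulo $q-1$.

Suppose that $k\ge1$ and that $f$ is supported in the hyperplane $X_n=0$. Then $f=(1-X_n^{q-1})f'(X_0,\dots,X_{n-1})$. By (R), $f'$ is a word of degree $d-(q-1)$, with the same $\ell$, $m$ and weight. If $f$ is non-affine, so is $f'$. We call this step *discarding a coordinate*.

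Define $\varphi(c)=1$ for $c\le0$, and
$$\varphi\big(a(q-1)+b\big)=(b+1)q^a\qquad(a\ge0,\ 0\le b\le q-1).$$
We use the following published results.

**(F1)** (Footprint bound; see [G].) If $g\neq0$ on $\mathbb F_q^N$ has lexicographic leading monomial $z^\alpha$, then $|g|\ge\prod(q-\alpha_i)\ge\varphi(N(q-1)-|\alpha|)$.

**(F2)** [Se, So] If $\dim X=j$ and $r\geq 1$, the minimum weight of $C_r(X)$ is $\varphi((j-1)(q-1)-r+1)$.

**(F3)** [DGM] Let $N\ge k+1$. A nonzero function of degree at most $k(q-1)+\ell$ on $\mathbb F_q^N$ has weight at least $sq^{N-k-1}$. If equality holds, then in suitable linear coordinates it equals
$$c\prod_{i=1}^k\big(1-(z_i-a_i)^{q-1}\big)\prod_{t=1}^{\ell}(z_{k+1}-b_t),\tag{2}$$
with $c\neq0$ and the $b_t$ distinct.

**(F4)** [E, G, Ro, B2; tabulated in CN2] Put $u=N-k$. The next-to-minimal weight of the affine code in (F3) is:

* $s+1$, if $u=1$;
* $(s+1)(q-1)q^{u-2}=(sq+\ell-1)q^{u-2}$, if $u\ge2$ and $\ell\ge2$;
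* $(q^2-1)q^{u-2}$, if $\ell=1$, $k\ge1$, and either $q=3$, $u\ge2$ or $q=2$, $u\ge3$;
* $q^u$, in the remaining cases with $\ell=1$.

**(F5)** [HK1] A plane curve of degree $e$ over $\mathbb F_q$, with $2\le e\le q$ and no $\mathbb F_q$-linear component, has at most $(e-1)q+1$ rational points. The only exception is $e=q=4$, where the maximum is $14$.

**(F6)** (Rado–Horn [H, Ra].) A finite family of vectors can be partitioned into $t$ linearly independent subfamilies if and only if every subfamily $J$ satisfies $|J|\le t\dim\langle J\rangle$.

**(F7)** [B1] A set of points of $\mathbb P^2(\mathbb F_q)$ that meets every line and contains no line has at least $q+\sqrt q+1$ points. We need this only for $q=3$.

## 3. Fibres

Suppose that $f\in C_d(V)$ vanishes on a subspace $Z$ of codimension $j$. Write $V=X\oplus Z$ and choose linear coordinates $z$ on $Z$. Every monomial of $f$ involves a coordinate of $X$, so (R) gives
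$$f(v,z)=\sum_{|\alpha|\le d-1}c_\alpha(v)z^\alpha,\qquad c_\alpha\in C_{d-|\alpha|}(X).\tag{3}$$
For $0\ne v\in X$, the *fibre* $f_v=f(v,\cdot)$ is a function on $Z$ of degree at most $d-1$. Its part of degree $d-1$ depends linearly on $v$. Since $f_{\lambda v}(\lambda z)=\lambda^df_v(z)$, we have
$$\operatorname{wt}f=\sum_{[v]\in\mathbb P(X)}|f_v|.$$

The *index* of $f\ne0$ is the least codimension of a subspace on which $f$ vanishes. Thus $f$ is non-affine exactly when its index is at least $2$. Unless stated otherwise, $j$ is the index and $Z$ is such a subspace. Then no fibre is zero, so $\operatorname{wt}f\ge[j]$. In particular, $\operatorname{wt}f\le q^m$ implies $j\le m$.

If $j\le m$, then $\dim Z=k+1+m-j$, and (F3) gives $|f_v|\ge sq^{m-j}$. Call the fibre *minimal* if equality holds. Define the *excess* $E=\sum_{[v]}(|f_v|-sq^{m-j})\ge0$. Then
$$\operatorname{wt}f=s(q^{m-1}+\dots+q^{m-j})+E.\tag{4}$$
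This recovers the bound of [CN1], together with a condition for equality.

**Lemma 1.** If $m\ge2$, a non-affine word has weight at least $s(q+1)q^{m-2}$. Equality forces $j=2$ and $E=0$. ∎

In the next lemma, $j$ need not be the index.

**Lemma 2.** Let $0\ne f\in C_d(V)$ vanish on a subspace $Z$ of codimension $j$, where $2\le j\le m$. Fix a lexicographic order, and let $z^\alpha$ be the largest monomial with $c_\alpha\ne0$ in (3). Suppose that $\rho=d-1-|\alpha|$ is positive, and write $\rho=a(q-1)+b$ with $1\le b\le q-1$. Then at least $(q-b)q^{j-2-a}$ points $[v]$ satisfy
$$|f_v|\ge q^a(s+b)q^{m-j}.$$

*Proof.* We have $c_\alpha\in C_{\rho+1}(X)$. By (F2), it is nonzero at no fewer than $\varphi((j-1)(q-1)-\rho)\ge(q-b)q^{j-2-a}$ points. At each of them $f_v$ has leading monomial $z^\alpha$.

Put $\gamma=(m-j)(q-1)+s-1$. By (F1), $|f_v|\ge\varphi(\gamma+\rho)=q^a\varphi(\gamma+b)$. Finally, $\varphi(\gamma)=sq^{m-j}$, and each unit step beyond $\gamma$ increases $\varphi$ by at least $q^{m-j}$. ∎

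**Lemma 3.** Let $f$ have index $j$ with $2\le j\le m$, and excess $E<(q-1)q^{m-2}$. Let $w$ belong to a system of linear coordinates on $Z$. If $\deg_wf_v\le e$ for all $v$ in a spanning subset of $X$, then $\deg_wf\le e$.

*Proof.* Use a lexicographic order in which $w$ is the largest variable, and take $z^\alpha$ and $\rho$ as in Lemma 2. If $\rho>0$, that lemma gives
$$E\ge(q-b)q^{j-2-a}\cdot q^abq^{m-j}=b(q-b)q^{m-2}\ge(q-1)q^{m-2},$$
which is false. So $c_\alpha$ is a nonzero linear form, and it is nonzero at some $v$ in the spanning set. For this $v$ we have $\deg_wf=\deg_wf_v\le e$. ∎

For each minimal fibre, fix an expression (2). Attach to it the flag
$$K=\langle z_1,\dots,z_k\rangle\ \subset\ K^+=\langle z_1,\dots,z_{k+1}\rangle\ \subseteq Z^*.$$

**Lemma 4 (cones).** Let $f$ be as in Lemma 3. Suppose that the fibres over some spanning subset of $X$ are minimal and have the same $K^+$. Then $f$ is the pullback, under a linear surjection, of a word $f'$ of degree $d$ with the following properties: its parameter $m$ equals $j$, its index is $j$, and $\operatorname{wt}f'=q^{j-m}\operatorname{wt}f$.

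*Proof.* Extend a basis of $K^+$ to coordinates on $Z$. By Lemma 3 with $e=0$, the word $f$ does not involve the $m-j$ added coordinates. Dropping them divides the weight by $q^{m-j}$ and preserves the index. ∎

**Lemma 5 (three minimal fibres).** Let $q\ge3$. Suppose that the fibres over three distinct collinear points of $\mathbb P(X)$ are minimal, with flags $K_i\subset K_i^+$ for $i=1,2,3$.

(a) If $K_1^+\ne K_2^+$, then $K_1=K_2$ and $\ell$ is a power of $p$.

(b) If $s\ge3$, then $K_1=K_2$.

*Proof.* Regard the parts of degree $d-1$ of the three fibres as elements $\tau_1,\tau_2,\tau_3$ of the graded ring $\mathbb F_q[z]/(z_1^q,z_2^q,\dots)$. This does not depend on the choice of linear coordinates. By (3), $\tau_3=\lambda\tau_1+\mu\tau_2$ with $\lambda\mu\ne0$.

The top part of (2) is a nonzero multiple of $(z_1\cdots z_k)^{q-1}z_{k+1}^\ell$. Up to a scalar it depends only on the flag. Indeed, $(z_1\cdots z_k)^{q-1}$ spans the top degree of the subalgebra generated by $K$, and it is killed by $K$. The space of linear forms that kill the top part is $K$ if $s\ge2$, and $K^+$ if $s=1$.

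Any two flags have a common adapted basis. In such a basis, $\tau_1$ and $\tau_2$ are multiples of monomials $z^\alpha$ and $z^\beta$. Both $\alpha$ and $\beta$ have $k$ entries $q-1$, one further entry $\ell$, and all other entries $0$.

*Case 1: some linear form $L$ kills $\tau_3$ but not $\tau_1$.* Then $\alpha\neq\beta$ and $\lambda L\tau_1=-\mu L\tau_2\ne0$. Hence $z_iz^\alpha=z_hz^\beta\neq 0$ for some $i\ne h$. Since $\beta$ is a permutation of $\alpha$, we get $\alpha_h=\alpha_i+1$, and $\beta$ arises from $\alpha$ by exchanging these two entries. As $q\ge3$, there are two possibilities.

* $(\alpha_i,\alpha_h)=(0,1)$ and $\ell=1$. Then $K_1=K_2$.
* $(\alpha_i,\alpha_h)=(q-2,q-1)$ and $s=2$. Then $K_1^+=K_2^+$.

In both, (a) and (b) hold.

*Case 2: every linear form killing $\tau_3$ kills $\tau_1$, and hence $\tau_2$.* The three spaces of annihilating linear forms have equal dimension, so they coincide. If $s=1$, then $K_1^+=K_2^+$ and we are done. If $s\ge2$, then $K_1=K_2=K_3$, which proves (b).

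Suppose in addition that $K_1^+\ne K_2^+$. Remove the common factor belonging to $K_1$ from the relation among the $\tau_i$. Since $\ell<q$, this leaves a polynomial identity
$$L^\ell=\lambda'z_i^\ell+\mu'z_h^\ell$$
with $L$ linear, $i\ne h$ and $\lambda'\mu'\ne0$. So $\binom{\ell}{t}\equiv0\pmod p$ for $0<t<\ell$, which means that $\ell$ is a power of $p$. ∎

## 4. The case $m=2$

**Proposition 6.** Let $q\ge3$ and $m=2$. Let $f$ be a non-affine word with support $S$.

(a) If $S$ lies in a plane, then $|S|\ge(s+1)q$, except that for $(q,s)=(4,1)$ the bound is $|S|\ge7$.

(b) If $s=1$, then $|S|\ge2q-1$.

(c) Let $s=2$. If $|S|\le3q-2$, or if $q=3$ and $|S|=8$, then $f=c(1_U-1_W)$ for two skew lines $\mathbb P(U)$, $\mathbb P(W)$. In particular $k\ge1$.

(d) If $s\ge3$ and $|S|\le(s+1)q$, then $S$ lies in a plane and $|S|=(s+1)q$.

*Proof.* (a) After discarding $k$ coordinates, $f$ defines a plane curve of degree $\ell+1$ with no $\mathbb F_q$-linear component. Apply (F5), noting that $q^2+q+1-(\ell q+1)=(s+1)q$.

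For the other parts put $t=n(q-1)-d=q+s-3\geq1$. We need two observations.

**(i)** *If a projective subspace $\Lambda$ does not contain $S$, then $|S\setminus\Lambda|\ge\varphi(t)$.* Here $\varphi(t)=q-1$ for $s=1$, and $\varphi(t)=(s-1)q$ for $s\ge2$.

To see this, multiply $f$ by a linear form that vanishes on $\Lambda$ but not on all of $S$. Then apply (F2) in degree $d+1$.

**(ii)** *Every $P\in S$ lies in a projective subspace $\Lambda$ of some dimension $e\ge1$ with $|S\cap\Lambda|\ge te+2$.*

Otherwise (F6) partitions $S\setminus\{P\}$ into $t$ sets that are independent in $V/P$. Each of these lies in a hyperplane missing $P$. Multiplying $f$ by the equations of these $t$ hyperplanes gives a word of weight $1$ in $C_{n(q-1)}(V)$. This contradicts (F2).

(b) Suppose $|S|\le2q-2=2t+2$. In (ii) we then have $e\le2$ and $|S\setminus\Lambda|\le q-2$. By (i), $S\subseteq\Lambda$. This contradicts (a).

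(c) Here $t=q-1$ and $|S|\le 3q-1$. By (a), $S$ is not planar. So by (i), every plane contains at most $|S|-q\le 2q-1$ points of $S$, and $e=2$ cannot occur in (ii).

Suppose that $e=1$ for every $P$. Then $S$ is a union of full lines. Three distinct lines cover at least $3q$ points, so $S$ is the union of two skew lines.

The case $e\ge3$ can occur only if $q=3$, $|S|=8$ and $S$ lies in a $3$-space. Discarding coordinates, we may then assume $n=3$. Let $\pi$ be a plane containing at least three points of $S$. If a line of $\pi$ missed $S$, we could take it as $\mathbb P(Z)$, and Lemma 1 would give $|S\cap\pi|=2$. So $S\cap\pi$ meets every line of $\pi$. It has at most $5$ points, so it contains a line by (F7). Apply this again to a plane through three of the four remaining points. We get a second line in $S$, skew to the first because no plane contains $7$ points of $S$.

Thus in all cases $S=\mathbb P(U)\cup\mathbb P(W)$ with $U\cap W=0$. Fix $P\in\mathbb P(U)$, and choose $c$ so that $g=f-c(1_U-1_W)$ vanishes at $P$. For $P'\in\mathbb P(U)\setminus\{P\}$, take a linear form $L$ that vanishes on $W$ and at $P'$, but not at $P$. Then $Lg\in C_{d+1}(V)$ has weight at most $q-1$, so $Lg=0$ by (F2). Two choices of $P'$ show that $g$ vanishes on $U$. Hence $\operatorname{wt}g\le q+1<2q$, and so $g=0$.

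(d) By (a) it suffices to show that $S$ is planar, so assume $k\ge1$. Here $q\ge4$ and $j=2$. By (4), $E\le\ell\le q-3$. So at least four of the $q+1$ fibres are minimal, and by Lemma 5(b) the minimal fibres all have the same $K$.

Since $\dim Z=k+1$, one form $w$ completes a basis of $K$ to coordinates on $Z$. The minimal fibres have degree $\ell$ in $w$. By Lemma 3, $\deg_wf=\ell$.

Let $h$ be the coefficient of $w^\ell$ in $f$. By (R), it is a nonzero word of degree $k(q-1)+1$ on $\mathbb P^{n-1}$. Its parameters $(k,\ell,s,m)$ are $(k-1,q-1,1,2)$.

Let $O$ be the point where all coordinates except $w$ vanish. Each point of the support of $h$ corresponds to a line through $O$ along which $f$ has degree $\ell$ in $w$. Such a line contains at least $s$ points of $S\setminus\{O\}$. Therefore
$$\operatorname{wt}h\le (s+1)q/s\le4q/3<2q-2.$$
By (b), $h$ is affine. By (F4) and (F3), its support consists of $q$ collinear points.

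So some plane through $O$ contains at least $sq$ points of $S$. At most $q<(s-1)q$ points of $S$ lie outside this plane. By (i), there are none. ∎

## 5. Proof of Theorem B

Let $f$ be non-affine with $\operatorname{wt}f\le((s+1)q-2)q^{m-2}$. The hypothesis on $\ell$ gives $\ell\ge2$ and $q\ge3$. The index satisfies $2\le j\le m$. By (4), $E\le(\ell-2)q^{m-2}$, so Lemmas 3 and 4 apply.

### Step 1: reduction to $j=m$

Suppose $j<m$. Let $M\subseteq\mathbb P(X)$ be the set of points with minimal fibre. By (F4),
$$\operatorname{wt}f\ge\big((s+1)(q^j-1)-(\ell-1)|M|\big)q^{m-j-1}.$$
Comparing with the upper bound for $\operatorname{wt}f$, and using $\ell-1=q-1-s$, we get
$$(\ell-1)|M|\ \ge\ 2q^{j-1}-(s+1)\ >\ 2(q^{j-1}-1)-2s[j-1]\ =\ 2(\ell-1)[j-1].$$
So $|M|>2[j-1]$.

Fix $P\in M$. There are $[j-1]$ lines of $\mathbb P(X)$ through $P$. If such a line contains at least three points of $M$, then all its points in $M$ have the same $K^+$, by Lemma 5(a). So each line through $P$ contains at most one point of $M$ whose $K^+$ differs from that of $P$.

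Hence more than $[j-1]$ points of $M$ have the same $K^+$ as $P$. A hyperplane of $\mathbb P(X)$ has only $[j-1]$ points, so these points span $X$. By Lemma 4, $f$ is the pullback of a word that satisfies the hypotheses of the theorem and has $j=m$. The conclusion of the theorem is preserved by pullback, so we may assume $j=m$.

### Step 2: $s=2$ and $k\ge1$

For a nonzero subspace $Y\subseteq X$, consider the restriction of $f$ to $Y\oplus Z$. It has the same $k$ and $\ell$. Its parameter $m$ equals $\dim Y$, and so does its index, because $Z$ is a vanishing subspace of largest dimension.

Averaged over all $2$-dimensional $Y$, the weight of this restriction is
$$\frac{q+1}{[m]}\operatorname{wt}f\le q^{2-m}\operatorname{wt}f\le(s+1)q-2.$$
Apply Proposition 6 to a restriction of at most average weight. It gives $s=2$ and $k\ge1$. Since $\ell=q-2$ is not a power of $p$, we also have $q\ge5$.

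### Step 3: the shape of $f$

For a linear map $A$ into $Z$, let $\Gamma_A$ denote its graph. We prove by induction on $m$ that
$$f=c(1_{\Gamma_A}-1_{\Gamma_B})\quad\text{for some linear maps }A,B:X\to Z.\tag{5}$$
Here $A-B$ is automatically injective, since no fibre vanishes. For $m=2$, (5) follows from Proposition 6(c), because the two lines miss $\mathbb P(Z)$. Let $m\ge3$.

Put $\varepsilon_m=(3q-2)q^{m-2}-2[m]$. The hypothesis on the weight says that $E\le\varepsilon_m$. We have $\varepsilon_2=q-4$ and $\varepsilon_m=q\varepsilon_{m-1}-2$, so
$$1\le\varepsilon_m\le(q-4)q^{m-2}.$$

Call a hyperplane $Y\subset X$ *light* if $\sum_{[v]\in\mathbb P(Y)}(|f_v|-2)\le\varepsilon_{m-1}$. Each point of $\mathbb P(X)$ lies in $[m-1]$ hyperplanes. So the number of light hyperplanes is at least
$$[m]-\frac{[m-1](q\varepsilon_{m-1}-2)}{\varepsilon_{m-1}+1}
=1+\frac{[m-1](q+2)}{\varepsilon_{m-1}+1}
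\ge1+\frac{(q+1)(q+2)}{q-3}>q+7.$$

By induction, the restriction of $f$ over a light hyperplane $Y$ has the form (5). This gives two *labellings* of $Y$, namely $(c,A,B)$ and $(-c,B,A)$. Call labellings $(c,A,B)$ of $Y$ and $(c',A',B')$ of $Y'$ *compatible* if $c=c'$, and $A=A'$ and $B=B'$ on $Y\cap Y'$.

*Two labellings are compatible as soon as $A$ and $A'$ agree at one nonzero vector of $Y\cap Y'$.* Indeed, for nonzero $v\in Y\cap Y'$, both $\{Av,Bv\}$ and $\{A'v,B'v\}$ are the support of $f_v$. So $Y\cap Y'$ is the union of $\ker(A-A')$ and $\ker(A-B')$, and therefore equals one of them. It is not the second, because $A'-B'$ is injective. Thus $A=A'$ on $Y\cap Y'$, and $B=B'$ and $c=c'$ follow.

Since $Y\cap Y'\ne0$, each labelling of $Y$ is therefore compatible with exactly one labelling of $Y'$.

**Claim.** There are four distinct labelled light hyperplanes $Y_1,\dots,Y_4$ such that $Y_1$ and $Y_2$ are compatible, and each of $Y_3,Y_4$ is compatible with both and does not contain $Y_1\cap Y_2$.

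*If $m\ge4$,* take any two light hyperplanes $Y_1,Y_2$, labelled compatibly. Only $q+1$ hyperplanes contain $Y_1\cap Y_2$, so there are two light hyperplanes $Y_3,Y_4$ that do not. Each meets $Y_1\cap Y_2$ in a nonzero vector, so each can be labelled compatibly with both $Y_1$ and $Y_2$.

*If $m=3$,* we have more than $q+7$ light lines in a projective plane. A fixed light line has only $q+1$ points, so three light lines pass through some point $Q$. Label these three compatibly, using $Q$. At least four light lines miss $Q$. Each of them has a labelling compatible with at least two of the three chosen lines. There are only three such pairs, so two of the lines missing $Q$ are compatible with the same pair. This proves the claim.

The labellings of $Y_1$ and $Y_2$ glue to linear maps $A,B$ on $X=Y_1+Y_2$. For $i=3,4$ we have $Y_i=(Y_i\cap Y_1)+(Y_i\cap Y_2)$, so $A$ and $B$ also restrict to the labelling of $Y_i$. Hence
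$$g=f-c(1_{\Gamma_A}-1_{\Gamma_B})\in C_d(V)$$
vanishes on $Y_i\oplus Z$ for $i=1,\dots,4$.

Suppose $g\ne0$. Since $q\ge5$, a form of degree at most $3$ that vanishes on four hyperplanes is zero. So Lemma 2 applies to $g$ with $\rho=a(q-1)+b\ge3$. As $|f_v|\ge|g_v|-2$, the excess of $f$ satisfies
$$E\ge(q-b)q^{m-2-a}\big(q^a(b+2)-4\big).$$
If $a=0$, then $3\le b\le q-1$, and the right side is $(q-b)(b-2)q^{m-2}\ge(q-3)q^{m-2}$. If $a\ge1$, it is at least $(q-b)bq^{m-2}\ge(q-1)q^{m-2}$.

Both bounds contradict $E\le\varepsilon_m\le(q-4)q^{m-2}$. So $g=0$, which proves (5) and Theorem B. ∎

## 6. Proof of Theorems A and C

The words listed in Theorem C lie in $C_d(V)$ by (R). They have the weights stated in Theorem A, by (1) and the point counts of a hyperbolic quadric surface and a nonsingular conic. This includes the word for case 2 when $q=2$.

These words are non-affine. The two quadrics have no linear component, and the support of $1_U-1_W$ contains a full line when $\dim(U\cap W)=m-2$.

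The affine words are governed by (F4) with $u=m$. It remains to bound and classify the non-affine words.

**Case 1.** A non-affine word has weight at least $[2]=q+1>s+1$. So $W_2=s+1$, and all words of this weight are affine.

**Case 5.** If $\ell$ is a power of $p$, then $\ell\le q/2$ and so $s>\ell-1$. By Lemma 1, a non-affine word has weight at least $(sq+s)q^{m-2}>(sq+\ell-1)q^{m-2}$.

If $\ell$ is not a power of $p$, apply Theorem B, noting that $(s+1)(q-1)\le(s+1)q-2$. Its exceptional words occur only in case 3.

In both situations $W_2$ is the affine value, and only affine words attain it.

**Case 4.** The affine value is $q^2$. If $q=2$, then $d=n$, so every word sums to zero over $\mathbb F_2^{n+1}$. All weights are then even, and $W_2=4$.

If $q\ge3$, then $s\ge3$ or $n=2$. By Proposition 6(a) and (d), a non-affine word of weight at most $q^2$ is planar and has weight exactly $q^2$. After discarding coordinates, it defines a conic with $q+1$ rational points and no $\mathbb F_q$-linear component. Such a conic is nonsingular, so it is equivalent to $X_0X_1+X_2^2=0$.

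**Cases 2 and 3.** The stated value is $s(q+1)q^{m-2}$. It is attained, and it does not exceed the affine value. (For $q\ge5$ in case 3, the latter is the inequality $2(q+1)\le3(q-1)$.) By Lemma 1 it equals $W_2$. This completes the proof of Theorem A.

We now classify the non-affine words of weight $W_2$ in these two cases. In case 3 with $q\ge5$, the classification follows from Theorem B and (1). In case 3 with $q=3$ and $m=2$, it is Proposition 6(c).

There remains $\ell=1$, $m\ge3$, $q\ge3$. By Lemma 1, $j=2$ and all fibres are minimal.

Suppose that the fibres over two distinct points have the same $K^+$. By Lemma 4, $f$ is the pullback of a non-affine word with $m=2$ and weight $q^2-1$. By Proposition 6, $q=3$, $k\ge1$, and $f$ is a multiple of the word listed for case 3.

Otherwise the spaces $K^+$ are pairwise distinct. By Lemma 5(a), all fibres then have the same $K=\langle z_1,\dots,z_k\rangle$. The top part of $f_v$ is linear in $v=(x,y)$. So we may choose the remaining coordinates so that, for all $v\ne0$,
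$$f_v=\prod_{i=1}^k\big(1-(z_i-a_i(v))^{q-1}\big)\cdot\big(xz_{k+1}+yz_{k+2}+b(v)\big)\tag{6}$$
for some functions $a_i$ and $b$.

By (3), the coefficient of each $z$-monomial of degree $d-2$ is a quadratic form in $(x,y)$. Among these coefficients are $\pm b(v)$, $\pm xa_i(v)$ and $\pm ya_i(v)$.

Write $xa_i=Q_1$ and $ya_i=Q_2$ with $Q_1,Q_2$ quadratic forms. The cubic form $yQ_1-xQ_2$ vanishes at all $q+1\ge4$ points of $\mathbb P^1$, so it is zero. Hence $x$ divides $Q_1$, and $a_i$ is a linear form. Also $b=xB_1+yB_2$ with $B_1,B_2$ linear. Both sides of (6) vanish at $v=0$, so (6) holds on all of $V$.

In the coordinates $z_i'=z_i-a_i$ for $i\le k$, $z_{k+1}'=z_{k+1}+B_1$ and $z_{k+2}'=z_{k+2}+B_2$, we obtain
$$f=\prod_{i=1}^k\big(1-z_i'^{\,q-1}\big)\,(xz'_{k+1}+yz'_{k+2}).$$
This is the word listed for case 2, and Theorem C is proved. ∎
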